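# Local Convergence of SQUAREM: Sharp Thresholds and Exact Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** SQUAREM is a standard accelerator for the EM algorithm. Its default form does not force the likelihood to increase, and it has been unknown whether it converges whenever it starts near a nondegenerate maximum. We settle this question in terms of the condition number $\kappa$ of the complete-data information. With the default steplength, SQUAREM converges locally, at a rate no worse than that of EM, whenever $\kappa\le 7+4\sqrt3$. Under any larger bound there are strictly concave likelihoods on which it converges to a nonstationary point from an open set of starting values. The thresholds for the other two standard steplengths are $17+12\sqrt2$ and $1$. We also find an open set of problems, with EM arbitrarily slow, on which the default method can gain at most a factor of seven. Finally, weighting the steplength by the complete-data information gives local convergence for every regular problem. The exact worst-case factor per cycle is then $\rho^3/(4-3\rho)^2$, where $\rho$ is the rate of EM.

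**Keywords:** EM Algorithm, Squared Extrapolation, Local Convergence, Complete-Data Information, Spurious Fixed Point

## 1. Introduction

This paper concerns the acceleration of the Expectation-Maximization (EM) algorithm by squared extrapolation, known as SQUAREM (Varadhan and Roland, 2008). Near a nondegenerate maximum, EM converges linearly, and its rate $\rho$ is the largest fraction of missing information (Dempster et al., 1977). It is therefore slow when $\rho$ is close to 1. A SQUAREM cycle takes two EM steps, extrapolates with a steplength computed from them, and finishes with a third EM step.

The method needs no derivatives and very little storage. It has been applied to finite mixtures, factor analysis, interval censoring and genetic admixture, often saving more than 90% of the EM steps (Du and Varadhan, 2020). Du and Varadhan propose it as a default accelerator, and state that it can accelerate any smooth contraction with a linear rate.

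Much less has been proved. Raydan and Svaiter (2002) established linear convergence of its predecessor, the Cauchy–Barzilai–Borwein method, for symmetric positive definite linear systems. Roland and Varadhan (2005) obtained local convergence of squared extrapolation under conditions on the map that Schifano et al. (2010) describe as restrictive. Varadhan and Roland (2008) treated global convergence of a variant that modifies the step to make the likelihood monotone. Related gradient methods for quadratic functions are better understood. Dai and Fletcher (2005) predicted when cyclic steepest descent is superlinear, Gu (2026) confirmed the predicted range for almost every start, and Li and Wang (2026) gave exceptional starts. Li et al. (2026) found open sets on which the Barzilai–Borwein method is not superlinear.

These results do not cover default SQUAREM on a general EM problem. The default tolerates a fixed decrease in log-likelihood, so its safeguard is inactive near the maximum. The gradient-method results assume a symmetric matrix, whereas the EM Jacobian is symmetric only in the inner product defined by the complete-data information. To our knowledge, it has remained open whether default SQUAREM always converges locally, and how much acceleration it guarantees.

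We study the nonlinear map that a cycle induces on the direction of the error. This viewpoint goes back to Akaike (1959) for steepest descent. An ergodic argument reduces the convergence rate to a comparison of one or two eigenvalues of the EM Jacobian. Attracting orbits of the direction map then show that the resulting thresholds are sharp.

There are three contributions. First, for each standard steplength, we find the exact bound on the conditioning of the complete-data information that guarantees local convergence (Theorems 1 and 2). In particular, the general acceleration claim is false for the default algorithm. Second, we prove limits on acceleration, for arbitrary steplength formulas and for the default one (Theorems 3 and 4). Third, we give a weighted steplength that converges locally for every regular problem, and we determine its exact worst-case rate (Theorem 5). Section 2 treats the usual steplengths, and Section 3 the weighted ones. Section 4 gives numerical examples, Section 5 concludes, and the Appendix contains the proofs.

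## 2. Euclidean Steplengths

### 2.1 Problem Setup

Let $L(\theta)$ be a log-likelihood with parameter $\theta\in\mathbb R^p$, and let $F$ be the EM map. Let $\theta^*$ be an interior maximum with $F(\theta^*)=\theta^*$. Write $G$ for the observed information and $H$ for the conditional expected complete-data information at $\theta^*$. We call the problem *regular* if $L$ and $F$ are continuously differentiable near $\theta^*$ and
$$J:=DF(\theta^*)=I-H^{-1}G,\qquad 0\prec G\preceq H .$$
This is the classical formula of Dempster et al. (1977), and it is all that our convergence theorems assume about EM.

The matrix $J$ is self-adjoint for the inner product $x^\top Hy$, and its eigenvalues $\rho_i$ lie in $[0,1)$. Let $\rho$ be the largest. Put $A=I-J$ and $\lambda_i=1-\rho_i$. Let $\kappa$ be the ratio of the largest to the smallest eigenvalue of $H$. Norms are Euclidean.

The following *normal model* realizes every diagonalizable $J$ with eigenvalues in $[0,1)$. Take a basis of unit vectors $U=(u_1,\dots,u_p)$ and numbers $\rho_1,\dots,\rho_p\in[0,1)$. Define coordinates $\psi_i$ by
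$$\theta=\sum_i\lambda_i^{-1/2}\psi_iu_i. \tag{1}$$
The observed variables are $Y_i\sim N(\psi_i,1)$, all with value 0. The missing variables are $Z_i\sim N(\psi_i,\lambda_i/\rho_i)$, omitted if $\rho_i=0$. All are independent. Then $L$ is strictly concave, $\theta^*=0$, and EM maps $\psi_i$ to $\rho_i\psi_i$. Moreover, $H=(UU^\top)^{-1}$. If $p=2$ and $u_1^\top u_2=-g$ with $0\le g<1$, then
$$\kappa=(1+g)/(1-g). \tag{2}$$

### 2.2 The SQUAREM Algorithm

From the current value $\theta$, compute
$$r=F(\theta)-\theta,\qquad v=F(F(\theta))-2F(\theta)+\theta .$$
If $r=0$, the algorithm stays at $\theta$. Otherwise it uses the steplength $a=\max\{1,b\}$, where $b$ is given by one of the three rules of Varadhan and Roland (2008):
$$b_1=-\frac{r^\top v}{\|v\|^2},\qquad b_2=-\frac{\|r\|^2}{r^\top v},\qquad b_3=\frac{\|r\|}{\|v\|}. \tag{3}$$
Rule 3 is the default. Our $a$ is the negative of their steplength. Set $\tilde\theta=\theta+2ar+a^2v$ and
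$$\Phi(\theta)=\begin{cases}F(\tilde\theta),& \text{if } L(\tilde\theta)>L(F(F(\theta)))-\eta,\\ F(F(\theta)),&\text{otherwise.}\end{cases}$$
The iterates are $\theta_{k+1}=\Phi(\theta_k)$, as in Table 1 of Du and Varadhan (2020). Throughout, the tolerance $\eta\in(0,\infty]$ is arbitrary and fixed. Its default value is 1.

We say that the algorithm *converges locally with factor* $R<1$ if, for every $q\in(R,1)$, there are a constant $C$ and a neighborhood of $\theta^*$ such that
$$\|\theta_k-\theta^*\|\le Cq^k\|\theta_0-\theta^*\|\qquad\text{for all }k$$
whenever $\theta_0$ lies in that neighborhood. A cycle costs three evaluations of $F$, so the benchmark set by EM is $\rho^3$.

### 2.3 Numerical Convergence Analysis

Define
$$\kappa_1=17+12\sqrt2\approx33.97,\qquad \kappa_2=1,\qquad \kappa_3=7+4\sqrt3\approx13.93 .$$
Our first two results show that these are the exact thresholds. They are proved in Appendices A.2 and A.3.

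**Theorem 1.** *Let $j\in\{1,2,3\}$. For every regular problem with $\kappa\le\kappa_j$, in any dimension, SQUAREM with rule $j$ converges locally with factor $\rho^3$.*

**Theorem 2.** *Let $j\in\{1,2,3\}$ and $\bar\kappa>\kappa_j$, and use rule $j$.*

*(a) There are a normal model with $p=2$ and $\kappa<\bar\kappa$, and a nonempty open cone with vertex $\theta^*$, such that from every point of the cone sufficiently near $\theta^*$ the iterates converge to a nonstationary point of $L$.*

*(b) There is a regular problem with $p=2$, $\kappa<\bar\kappa$ and strictly concave $L$ for which $\Phi$ has a fixed point $\theta^\circ\ne\theta^*$ at which $D\Phi$ has spectral radius less than 1.*

In both examples EM itself converges to $\theta^*$ from every start. Part (a) shows that no starting accuracy guarantees convergence of SQUAREM. Part (b) shows that the failure is robust, since such a fixed point persists under small $C^1$ perturbations of $F$ and $L$. The thresholds concern classes of problems: a particular problem with $\kappa>\kappa_j$ need not fail.

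One might hope that another formula in $r$ and $v$ avoids the difficulty. The next result, proved in Appendix A.4, shows what this would cost.

**Theorem 3.** *Let $p\ge2$. Replace the steplength by any continuous function $a(r,v)\ge1$ of two nonzero vectors with $a(cr,cv)=a(r,v)$ for all $c>0$.*

*(a) If $a(r,v)>4$ for some pair, then for some normal model $\Phi$ has nonstationary fixed points arbitrarily near $\theta^*$.*

*(b) Otherwise, in every normal model with $\rho>3/4$, each cycle multiplies the error component belonging to $\rho$ by at least $\rho(4\rho-3)^2$.*

As $\rho\to1$, the last expression is $1-9(1-\rho)+O((1-\rho)^2)$. Thus a formula of this kind that converges locally on all regular problems gains asymptotically at most a factor of three over EM.

The default rule does take steps longer than 4. Even so, its gain can stay bounded while EM becomes arbitrarily slow. Appendix A.5 proves the following.

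**Theorem 4.** *There is $\delta>0$ with the following property. Consider any regular problem with $p=2$ whose Jacobian has eigenvalues $\rho,\rho_2$ and corresponding unit eigenvectors $u_1,u_2$ satisfying*
$$1-\delta<\rho<1,\qquad |\rho_2-25/36|<\delta,\qquad |u_1^\top u_2+5/6|<\delta .$$
*Then there are $c>0$ and an open set of starts, with $\theta^*$ in its closure, from which rule 3 converges to $\theta^*$ and*
$$\|\theta_k-\theta^*\|\ge c\,\rho^{21k}\,\|\theta_0-\theta^*\|\qquad\text{for all }k.$$

Here $3k$ evaluations of $F$ achieve no more than $21k$ EM steps, up to a constant factor in the error. The asymptotic cost per digit therefore remains of order $(1-\rho)^{-1}$. By (2), the theorem includes normal models with $\kappa=11$, which lie below the convergence threshold.

## 3. Information-Weighted Steplengths

### 3.1 The Weighted SQUAREM Algorithm

The condition of Theorem 1 is easily violated. Consider the mixture $(1-\pi)N(\mu_0,1)+\pi N(\mu_1,1)$ with $\theta=(\pi,\mu_0,\mu_1)$. At the maximum, $H$ is proportional to
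$$\operatorname{diag}\big(\{\pi(1-\pi)\}^{-1},\,1-\pi,\,\pi\big). \tag{4}$$
For $\pi\le1/2$ this gives $\kappa=\{\pi^2(1-\pi)\}^{-1}$, which exceeds $\kappa_3$ whenever $\pi\le0.3$.

We therefore choose a positive definite matrix $W(\theta)$, continuous at $\theta^*$, and evaluate (3) in the inner product $x^\top W(\theta)y$. The rest of the cycle is unchanged. A natural choice is the negative Hessian of the M-step objective. For the mixture above, (4) can be used at negligible cost.

### 3.2 Numerical Convergence Analysis

For eigenvalues $\rho_i>\rho_l$ of $J$, define
$$w_{il}=\sqrt{\rho_i\rho_l}-\rho_l,\qquad R(J)=\max_{\rho_i>\rho_l}\ \rho_i\left(\frac{w_{il}}{1-\rho_i+w_{il}}\right)^2 .$$
Set $R(J)=0$ if all eigenvalues coincide. The next theorem is proved in Appendix A.6.

**Theorem 5.** *Consider any regular problem, and suppose that $W(\theta^*)$ is a positive multiple of $H$. With each of the three rules, weighted SQUAREM converges locally with factor*
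$$R(J)\le\frac{\rho^3}{(4-3\rho)^2}.$$
*Equality holds if $\rho/4$ is an eigenvalue of $J$. In a normal model with $W\equiv H$, no factor smaller than $R(J)$ is valid.*

*For a general $W$, Theorem 1 holds with $\kappa$ replaced by the ratio of the extreme eigenvalues of $W(\theta^*)^{-1}H$.*

Three consequences follow. First, $R(J)<\rho^3$ whenever $\rho>0$, so the weighted method strictly improves the rate of EM on every regular problem. Second, its worst-case gain tends to three as $\rho\to1$. Third, a rough weight suffices for convergence: with rule 3, the eigenvalues of $W(\theta^*)^{-1}H$ may spread over a factor of 13.9.

## 4. Numerical Examples

The examples below are direct calculations rather than simulations.

### 4.1 A Regression with Missing Responses

Consider a straight-line regression with unit error variance and $\theta=(\beta_0,\beta_1)$. Nine responses are planned at each of the covariate values $0$ and $1/6$. Four are missing at $0$, and one is missing at $1/6$. Both observed group means are zero, so $\theta^*=0$. EM imputes the fitted values and refits, which gives
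$$F(\theta)=\begin{pmatrix}4/9&0\\-2&1/9\end{pmatrix}\theta .$$
EM converges quickly, with $\rho=4/9$. Now start SQUAREM at $\theta=c\,(16,-61)$. Then
$$r=\tfrac{40c}{9}(-2,5),\qquad v=\tfrac{80c}{81}(5,-2),\qquad b_3=\tfrac92,\qquad \tilde\theta=c\,(36,99).$$
Hence $F(\tilde\theta)=c\,(16,-61)=\theta$. Since $L(\theta^*)-L(\tilde\theta)=14265c^2$, the default safeguard accepts the step when $0<c\le1/200$. The algorithm never moves.

These fixed points also attract nearby starts. The eigenvectors are $(1,-6)$ and $(0,1)$. For a residual proportional to $(1,-6)+t(0,1)$,
$$b_3(t)^2=\frac{81}{4}\cdot\frac{1+(t-6)^2}{25/4+(4t-15)^2}.$$
Our point has $t=7/2$, where $d\log b_3/d\log t=21/29$. Formula (8) below, with $s=2/3$, gives the stability multiplier $15/29$, so Lemma 3 applies.

### 4.2 The Guaranteed Gain after Weighting

Table 1 evaluates the sharp bound of Theorem 5. The gain is the ratio of the logarithms of the two factors.

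*Table 1. Worst-case factors per three evaluations of the EM map.*

| $\rho$ | EM | Weighted SQUAREM | Gain |
|---|---|---|---|
| 0.50 | 0.1250 | 0.0200 | 1.88 |
| 0.90 | 0.7290 | 0.4314 | 2.66 |
| 0.99 | 0.9703 | 0.9146 | 2.96 |

## 5. Concluding Remarks

We have found exactly how well conditioned the complete-data information must be to guarantee local convergence of SQUAREM. Beyond the thresholds, extrapolation can create attracting points that are not stationary points of the likelihood. Weighting the steplength restores local convergence and gives a sharp rate.

Three questions remain. First, our rates are worst-case rates, and they do not describe the often much larger gain from a typical start. Second, we analyzed the published pseudocode with $\eta>0$. Our counterexamples do not apply to strictly monotone variants, whose exact rates are unknown to us. We also did not model adaptive caps on the steplength, although a cap above the steplength used at a spurious fixed point leaves that point attracting. Third, boundary maxima and singular information matrices lie outside our assumptions.

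## Appendix A. Technical Details

We translate coordinates so that $\theta^*=0$. Let $P_i$ be the spectral projections of $J$ for its distinct eigenvalues. They are orthogonal for the inner product defined by $H$.

### A.1 Two Preliminary Lemmas

If $F$ is linear, then $r=-A\theta$ and $v=-Ar$. Write $b(r)$ for the corresponding value of (3), and put $a(\theta)=\max\{1,b(-A\theta)\}$. An accepted cycle is then
$$T(\theta)=J\{I-a(\theta)A\}^2\theta=\sum_i m_i(a(\theta))P_i\theta,\qquad m_i(a)=\rho_i(1-a\lambda_i)^2. \tag{5}$$
In this subsection we use rule 1, rule 3, or rule 2 with $A$ symmetric. The denominator in (3) then does not vanish for $r\ne0$. Thus $a(\theta)$ is continuous away from 0, scale invariant and bounded. With $T(0)=0$, the map $T$ is continuous and positively homogeneous. By submultiplicativity, the limit
$$\chi=\lim_{N\to\infty}N^{-1}\log\max_{\|u\|=1}\|T^Nu\|$$
exists in $[-\infty,\infty)$.

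The first lemma passes from the linear to the nonlinear iteration. Dai et al. (2006) use a similar comparison for gradient methods.

**Lemma 1.** *For a regular problem, $\Phi(\theta)=T(\theta)+o(\|\theta\|)$. If $e^\chi\le R<1$, then SQUAREM converges locally with factor $R$.*

*Proof.* We have $r=-A\theta+o(\|\theta\|)$ and $v=A^2\theta+o(\|\theta\|)$. Since $A$ is invertible, the steplength is $a(\theta)+o(1)$. Hence $\tilde\theta=O(\|\theta\|)$, and the step is accepted near 0 because $\eta>0$. This proves the first claim.

Since $T$ is homogeneous and uniformly continuous on bounded sets, induction gives $\Phi^N(\theta)=T^N(\theta)+o(\|\theta\|)$ for each fixed $N$. Given $q\in(R,1)$, choose $N$ with $\|T^N\theta\|\le q^N\|\theta\|/2$ for all $\theta$. Then $\|\Phi^N(\theta)\|\le q^N\|\theta\|$ on a small ball, and the intermediate iterates are $O(\|\theta\|)$. Iterating proves the second claim. ∎

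The second lemma uses the standard principle that maximal growth rates are attained by ergodic measures (see Schreiber, 1998). We include the argument because $T$ may vanish at nonzero points.

**Lemma 2.** *Suppose $\chi>-\infty$. There are a random unit vector $u$ and a nonempty index set $S$ such that, almost surely, $P_iu\neq0$ exactly when $i\in S$, and*
$$E\log m_i(a(u))\ge\chi\qquad\text{for all }i\in S.$$

*Proof.* For each $N$, take a unit vector maximizing $\|T^Nu\|$, and let $u^{(0)},\dots,u^{(N)}$ be its normalized orbit. Take a weak subsequential limit of the empirical laws of the pairs $(u^{(k)},u^{(k+1)})$, $0\le k<N$. The two marginals of the limit equal a common law $\nu$. The limit is supported on the closed set $\{(u,u'):Tu=\|Tu\|u'\}$.

The function $\log\|Tu\|$ is upper semicontinuous and bounded above, so $\int\log\|Tu\|\,d\nu\ge\chi$. In particular, $Tu\ne0$ almost surely, and $\nu$ is invariant under $\hat Tu=Tu/\|Tu\|$. By ergodic decomposition we may take $\nu$ ergodic while keeping the integral inequality. Let $u$ have law $\nu$.

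By (5), each set $\{P_iu=0\}$ is forward invariant, so its probability is 0 or 1. Let $S$ contain the indices for which it is 0. For $i\in S$,
$$f(u):=\log m_i(a(u))-\log\|Tu\|=\log\|P_i\hat Tu\|-\log\|P_iu\|.$$
The positive part of $f$ is integrable. Hence its Birkhoff averages converge almost surely to $Ef\in[-\infty,\infty)$. They also telescope, so by stationarity they converge to 0 in probability. Thus $Ef=0$, which proves the lemma. ∎

### A.2 Proof of Theorem 1

**Step 1: Projections.** Put $K=(\sqrt\kappa+1/\sqrt\kappa)/2$. Every $H$-orthogonal projection $P$ satisfies the classical Kantorovich-type bounds
$$\|Px\|\le K\|x\|,\qquad x^\top Px\le\tfrac12(1+K)\|x\|^2. \tag{6}$$
To verify them, note that $2P-I$ preserves the $H$-norm, so $\|2P-I\|\le\sqrt\kappa$. Write $P$ in block form relative to its range and the Euclidean orthogonal complement. A singular value decomposition of the off-diagonal block splits $P$ orthogonally into scalar blocks 0 and 1 and blocks
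$$\begin{pmatrix}1&z\\0&0\end{pmatrix},\qquad z>0.$$
Such a block has norm $k=\sqrt{1+z^2}$, and its symmetric part has largest eigenvalue $(1+k)/2$. The corresponding block of $2P-I$ has norm $k+z$. Therefore $k=\{(k+z)+(k+z)^{-1}\}/2\le K$, which gives (6).

**Step 2: Steplengths.** Suppose $r\ne0$ has components only at eigenvalues of $A$ that are at least $\lambda$. Put $x=Ar$ and $\Pi_t=\sum_{\lambda_i<1/t}P_i$. Comparing components gives
$$A^{-1}x=x+\int_1^{1/\lambda}\Pi_tx\,dt .$$
Each $\Pi_t$ is an $H$-orthogonal projection. By (6),
$$b_3=\frac{\|A^{-1}x\|}{\|x\|}\le1+K\Big(\frac1\lambda-1\Big),\qquad b_1=\frac{x^\top A^{-1}x}{\|x\|^2}\le1+\frac{1+K}{2}\Big(\frac1\lambda-1\Big).$$
The condition $\kappa\le\kappa_3$ means $K\le2$, and $\kappa\le\kappa_1$ means $K\le3$. If $\kappa=1$, then $A$ is symmetric and $b_2\le1/\lambda$. In all three cases, $1\le a\le2/\lambda-1$. Equivalently,
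$$|1-a\lambda|\le1-\lambda .$$

**Step 3: The rate.** As in Raydan's (1993) analysis of the Barzilai–Borwein method, we examine the smallest eigenvalue present. If $\chi>-\infty$, apply Lemma 2 and choose $i\in S$ with $\lambda_i$ smallest. Step 2 gives $m_i(a(u))\le\rho_i^3\le\rho^3$ almost surely. Thus $e^\chi\le\rho^3$, which also holds when $\chi=-\infty$. Lemma 1 completes the proof. ∎

### A.3 Proof of Theorem 2

Consider a normal model with $p=2$. Write $r=x_1u_1+x_2u_2$ and $y_i=\log|x_i|$. An accepted cycle multiplies $x_i$ by $m_i(a)$.

**Lemma 3.** *Suppose that $\bar r$ has two nonzero coordinates, that $b$ is smooth near $\bar r$, and that*
$$b(\bar r)=a_*>1,\qquad m_1(a_*)=m_2(a_*)=1 .$$
*Put $\gamma_i=2a_*\lambda_i/(a_*\lambda_i-1)$ and*
$$\mu=1+\sum_i\gamma_i\,\frac{\partial\log b}{\partial y_i}(\bar r).$$
*If $|\mu|<1$, there is an open cone containing $-A^{-1}\bar r$ in which every sufficiently small start converges to a nonzero limit.*

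*Proof.* Let $h(y)=\log(b/a_*)$, and let $\bar y$ correspond to $\bar r$. Near $\bar y$, an accepted cycle preserves the signs of the $x_i$ and gives
$$y_i^+=y_i+\log m_i(a_*e^{h(y)})=y_i+\gamma_ih(y)+O(h(y)^2).$$
By the mean value theorem, $h(y^+)=\{\mu+o(1)\}h(y)$ as $y\to\bar y$. Hence, on a ball of some radius $d$ around $\bar y$,
$$|h(y^+)|\le\mu'|h(y)|,\qquad \|y^+-y\|\le C|h(y)|,\qquad\text{with }\mu'<1 .$$
If the start satisfies $\|y-\bar y\|+C|h(y)|/(1-\mu')<d$, induction shows that the orbit stays in the ball and has summable increments. It therefore converges, and the limiting residual is nonzero.

By homogeneity, the same holds for all positive multiples of these starts. Every point used by the algorithm is $O(\|\theta_0\|)$, so all steps are accepted when $\theta_0$ is small. ∎

**Proof of (a).** For $s\in(1/2,1)$, set
$$\rho_1=s^2,\qquad\rho_2=(1-s)^2,\qquad a_*=\frac1{s(1-s)}. \tag{7}$$
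Then $a_*\lambda_1-1=1/s$ and $a_*\lambda_2-1=1/(1-s)$. Hence $m_1(a_*)=m_2(a_*)=1$, $\gamma_1=2(1+s)$ and $\gamma_2=2(2-s)$.

Put $\omega=\partial\log b/\partial y_2$. Scale invariance gives $\partial\log b/\partial y_1=-\omega$, so
$$\mu=1-(4s-2)\omega. \tag{8}$$
Take $u_1^\top u_2=-g$ with $0<g<1$, and write $r=u_1+\lambda_1\tau u_2$. Then $Ar=\lambda_1(u_1+\lambda_2\tau u_2)$. As $s\to1$, we have $\lambda_1a_*\to2$. The functions $\lambda_1b_j$ extend smoothly to $s=1$, away from poles, where they equal
$$f_1(\tau)=\frac{1-g\tau}{1-2g\tau+\tau^2},\qquad f_2(\tau)=\frac1{1-g\tau},\qquad f_3(\tau)=(1-2g\tau+\tau^2)^{-1/2}.$$
The equation $f_j(\tau)=2$ has the following solutions.

| Rule | Condition | $\tau$ | Limiting $\omega=\tau f_j'/f_j$ |
|---|---|---|---|
| 1 | $g>2\sqrt2/3$ | $(3g-\sqrt{9g^2-8})/4$ | $\tau\sqrt{9g^2-8}/(1-g\tau)$ |
| 2 | $g>0$ | $1/(2g)$ | $1$ |
| 3 | $g>\sqrt3/2$ | $g-\sqrt{g^2-3/4}$ | $4\tau\sqrt{g^2-3/4}$ |

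By (2), the three conditions are exactly $\kappa>\kappa_j$. Fix $g$ so close to its lower bound that $\kappa<\bar\kappa$ and, for rules 1 and 3, the last column lies in $(0,1)$. The root is simple. By the implicit function theorem, for every $s$ close to 1 there is a nearby $\tau$ with $b_j(r)=a_*$ and $\omega>0$. For rules 1 and 3, (8) now gives $|\mu|<1$.

For rule 2 the limiting value of $\mu$ is $-1$, so we compute $\mu$ exactly. Normalize $\|r\|=1$, and put $B=a_*A-I$ and $z=B^{-1}r$. The equation $b_2(r)=a_*$ says that $r^\top Br=0$. Since $\gamma_i=2+2/(a_*\lambda_i-1)$, scale invariance and differentiation give
$$\mu=1+2\,D\log b_2(r)[z]=-1-2z^\top Br .$$
Both the trace and the determinant of $B$ equal $a_*$. The Cayley–Hamilton theorem yields $z=r-Br/a_*$, and hence
$$\mu=-1+2\|Br\|^2/a_* .$$
Here $Br\neq0$. As $s\to1$, $Br\to u_1+2\tau u_2$ and $a_*\to\infty$. Thus $|\mu|<1$ for $s$ close to 1.

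Lemma 3 applies to all three rules. The limits are nonstationary because $L$ is strictly concave.

**Proof of (b).** Keep $s,g,a_*$ and $\rho_2$ from part (a), with $s$ large enough that $s^2>1-s$. Allow $\rho_1$ to vary near $s^2$. Keep the parametrization (1), but replace the first pair of variables by
$$Y_1\sim\text{Poisson}(e^{\psi_1}),\qquad Z_1\sim\text{Poisson}(\rho_1e^{\psi_1}/\lambda_1),$$
with observed value $Y_1=1$. Up to a constant, $L=\psi_1-e^{\psi_1}-\psi_2^2/2$, which is strictly concave. The formulas for $H$ and $J$ are unchanged. After $k$ EM steps, the first coordinate is
$$\log(1-\rho_1^k+\rho_1^ke^{\psi_1})=\rho_1^k\psi_1+\tfrac12(\rho_1^k-\rho_1^{2k})\psi_1^2+O(\psi_1^3).$$

An accepted cycle with steplength $a$ multiplies $\psi_2$ by $m_2(a)$. It multiplies $\psi_1$ by an analytic function $M(\psi_1,a,\rho_1)$. Put $Q(x)=(1-a_*+a_*x)^2$. The expansion above gives
$$M(0,a_*,\rho_1)=\rho_1Q(\rho_1),\qquad \beta:=\partial_{\psi_1}M(0,a_*,s^2)=\frac{1-s^4Q(s^4)}{2s^2}.$$
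The cubic $xQ(x)-1$ has the three simple roots $1$, $s^2$ and $(1-s)^2$. None equals $s^4$. Therefore $\beta\ne0$ and $\partial_{\rho_1}M(0,a_*,s^2)\ne0$. For each small $\varepsilon$, we can thus choose $\rho_1(\varepsilon)$, tending to $s^2$, with $M(\varepsilon,a_*,\rho_1(\varepsilon))=1$.

At $\psi=(\varepsilon,\varepsilon\xi)$, the vectors $r/\varepsilon$ and $v/\varepsilon$ extend smoothly to $\varepsilon=0$, where they agree with those of the normal model. Since $\omega\neq0$, the implicit function theorem supplies $\xi(\varepsilon)$, with a nonzero limit, for which the steplength equals $a_*$. For small $\varepsilon\ne0$ the step is accepted, and this point is a nonzero fixed point $\theta^\circ$ of $\Phi$.

In the coordinates $\log|\psi_i|$, the Jacobian at this point is
$$D=\operatorname{diag}(1+\zeta,1)+\tilde\gamma\,\tilde\omega^\top .$$
As $\varepsilon\to0$, we have $\zeta=\beta\varepsilon+o(\varepsilon)$, $\tilde\gamma\to(\gamma_1,\gamma_2)$ and $\tilde\omega\to(-\omega,\omega)$. The eigenvalues of $D$ tend to the distinct numbers $1$ and $\mu$, so they are real for small $\varepsilon$. Also,
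$$\det(D-I)=\zeta\,\tilde\gamma_2\,\tilde\omega_2 .$$
Choose the sign of $\varepsilon$ to make this positive. The eigenvalue near $\mu$ is less than 1, so the eigenvalue near 1 is also less than 1. Both lie in $(-1,1)$. ∎

### A.4 Proof of Theorem 3

Suppose $a(r,v)>4$. By continuity we may take $r$ and $v$ linearly independent. Choose $s\in(1/2,1)$ so that $a_*$ in (7) equals $a(r,v)$, and take $\rho_1,\rho_2$ from (7). On the plane spanned by $r$ and $v$, define $A$ by
$$Ar=-v,\qquad Av=(\lambda_1+\lambda_2)v+\lambda_1\lambda_2r .$$
Its eigenvalues there are $\lambda_1\neq\lambda_2$. Let $A$ be the identity on a complementary subspace. A normal model realizes $J=I-A$.

On the plane, $J(I-a_*A)^2$ is the identity. At $\theta=-cA^{-1}r$, the two differences are $cr$ and $cv$, so the steplength is $a_*$. For all small $c>0$ the step is accepted and $\Phi(\theta)=\theta$. This proves (a).

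If $a\le4$ everywhere and $\rho>3/4$, an accepted cycle has multiplier $\rho\{1-a(1-\rho)\}^2\ge\rho(4\rho-3)^2$. A rejected cycle has multiplier $\rho^2$, which satisfies the same bound. This proves (b). ∎

### A.5 Proof of Theorem 4

Write $-A\theta=x_1u_1+x_2u_2$, $t=x_1/x_2$ and $g=-u_1^\top u_2$. When $b_3>1$, the map $T$ acts on $t$ by
$$t^+=t\,\frac{m_1(a)}{m_2(a)},\qquad a=\frac{\|tu_1+u_2\|}{\|\lambda_1tu_1+\lambda_2u_2\|}.$$
At $\lambda_1=0$, this formula becomes
$$\varphi(t)=\frac{t}{\rho_2\{n(t)-1\}^2},\qquad a=\frac{n(t)}{\lambda_2},\qquad n(t)=\sqrt{1-2gt+t^2}.$$
Take $g=5/6$ and $\rho_2=25/36$. Then $n(3/5)=3/5$ and $n(27/5)=23/5$, so
$$\varphi(3/5)=27/5,\qquad\varphi(27/5)=3/5 .$$
The two steplengths are $108/55$ and $828/55$. The logarithmic derivative
$$\frac{t\varphi'(t)}{\varphi(t)}=1-\frac{2t(t-g)}{n(t)\{n(t)-1\}}$$
takes the values $-1/6$ and $-91/46$. Their product is $91/276<1$, so this two-cycle is attracting.

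Choose small compact intervals $V$ around $3/5$ and $V'$ around $27/5$ such that $\varphi$ maps each into the interior of the other. We may require $1<a<2$ on $V$ and $1<a<16$ on $V'$. The formula for $t^+$ is jointly continuous in $(t,\lambda_1,\rho_2,g)$ near these points. These properties therefore hold for all parameters in the theorem if $\delta$ is small.

After reducing $\delta$ if necessary, each application of $T$ multiplies $x_1$ by a number in $(0,\rho)$. Two consecutive applications multiply it by at least
$$\rho^2(1-2\lambda_1)^2(1-16\lambda_1)^2\ge1-38\lambda_1>\rho^{42}.$$

Now fix the problem. For $t\in V\cup V'$, both $|x_1|$ and $|x_2|$ are comparable to $\|\theta\|$, and both multipliers are bounded away from zero. By Lemma 1, replacing $T$ with $\Phi$ changes $t^+$ and the multiplier of $x_1$ by $o(1)$. All the inclusions and the final inequality above are strict. They therefore persist for every start with $t$ in the interior of $V$ and $|x_1|$ sufficiently small.

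Along such an orbit, $x_1$ tends to zero geometrically, but each pair of cycles retains at least the fraction $\rho^{42}$. Comparability with $\|\theta_k\|$ gives the result. ∎

### A.6 Proof of Theorem 5

Apply the change of variables $\theta\mapsto W(\theta^*)^{1/2}\theta$. The weight becomes $I+o(1)$, which changes the steplength by $o(1)$. Lemma 1 therefore holds with the Euclidean map $T$. The eigenvalues of the transformed information matrix are those of $W(\theta^*)^{-1}H$. Appendix A.2 now proves the last assertion.

If $W(\theta^*)$ is proportional to $H$, the transformed $A$ is symmetric. For each rule, $1/b(r)$ is then a weighted mean, or a weighted root mean square, of the eigenvalues of $A$ present in $r$. In particular, $b\ge1$.

Suppose $\chi>-\infty$, and apply Lemma 2. The set $S$ cannot be a singleton $\{i\}$, since then $a(u)=1/\lambda_i$ and $m_i(a(u))=0$. Let $\lambda_i<\lambda_l$ be the extreme eigenvalues indexed by $S$. Then $a(u)\in[1/\lambda_l,1/\lambda_i]$ almost surely. Both $\log m_i$ and $\log m_l$ are concave on this interval. With $\bar a=Ea(u)$, Jensen's inequality gives
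$$e^\chi\le\min\{m_i(\bar a),m_l(\bar a)\}.$$
On the interval, $m_i$ decreases and $m_l$ increases. They meet where $\sqrt{\rho_i}(1-a\lambda_i)=\sqrt{\rho_l}(a\lambda_l-1)$, that is, at
$$a_{il}=\frac1{\lambda_i+w_{il}},\qquad m_i(a_{il})=m_l(a_{il})=\rho_i\Big(\frac{w_{il}}{\lambda_i+w_{il}}\Big)^2 .$$
Hence $e^\chi\le R(J)$, which also holds when $\chi=-\infty$.

Next, $w_{il}\le\rho_i/4$, with equality when $\rho_l=\rho_i/4$. The common value above is therefore at most $\rho_i^3/(4-3\rho_i)^2$, an increasing function of $\rho_i$. This proves the bound on $R(J)$ and its equality case. Lemma 1 gives local convergence with factor $R(J)$.

Finally, consider a normal model with $R(J)>0$ and a maximizing pair $(i,l)$. In a plane spanned by corresponding eigenvectors, the steplength takes every value between $1/\lambda_l$ and $1/\lambda_i$. Choose $\theta_0$ in this plane with steplength $a_{il}$, and scale it down so that all steps are accepted. Then $\theta_k=R(J)^k\theta_0$ for every $k$, so no smaller factor is valid. ∎

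## References

Akaike, H. (1959). On a successive transformation of probability distribution and its application to the analysis of the optimum gradient method. *Annals of the Institute of Statistical Mathematics*, 11, 1–16.

Dai, Y.-H. and Fletcher, R. (2005). On the asymptotic behaviour of some new gradient methods. *Mathematical Programming*, 103, 541–559.

Dai, Y.-H., Hager, W. W., Schittkowski, K. and Zhang, H. (2006). The cyclic Barzilai–Borwein method for unconstrained optimization. *IMA Journal of Numerical Analysis*, 26, 604–627.

Dempster, A. P., Laird, N. M. and Rubin, D. B. (1977). Maximum likelihood from incomplete data via the EM algorithm. *Journal of the Royal Statistical Society, Series B*, 39, 1–38.

Du, Y. and Varadhan, R. (2020). SQUAREM: An R package for off-the-shelf acceleration of EM, MM and other EM-like monotone algorithms. *Journal of Statistical Software*, 92(7). Statements and table numbers refer to arXiv:1810.11163.

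Gu, R. (2026). Doubly exponential convergence of the cyclic steepest descent method for strictly convex quadratics in arbitrary dimensions. arXiv:2609.25800.

Li, D., Jiang, X. and Hong, M. (2026). Barzilai–Borwein fails superlinear convergence on an open set of quadratics for every dimension $n\ge4$. arXiv:2607.21579.

Li, Y. and Wang, Q. (2026). Counterexamples to $R$-superlinear convergence of cyclic steepest descent. arXiv:2610.00939.

Raydan, M. (1993). On the Barzilai and Borwein choice of steplength for the gradient method. *IMA Journal of Numerical Analysis*, 13, 321–326.

Raydan, M. and Svaiter, B. F. (2002). Relaxed steepest descent and Cauchy–Barzilai–Borwein method. *Computational Optimization and Applications*, 21, 155–167.

Roland, C. and Varadhan, R. (2005). New iterative schemes for nonlinear fixed point problems, with applications to problems with bifurcations and incomplete-data problems. *Applied Numerical Mathematics*, 55, 215–226.

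Schifano, E. D., Strawderman, R. L. and Wells, M. T. (2010). MM algorithms for minimizing nonsmoothly penalized objective functions. arXiv:1001.4776.

Schreiber, S. J. (1998). On growth rates of subadditive functions for semiflows. *Journal of Differential Equations*, 148, 334–350.

Varadhan, R. and Roland, C. (2008). Simple and globally convergent methods for accelerating the convergence of any EM algorithm. *Scandinavian Journal of Statistics*, 35, 335–353.
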